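\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Linear Variance Bound\\ for Ballistic Deposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sudijono recently proved that the height of continuous-time ballistic deposition on $\Z^d$ satisfies a Bernstein-type inequality, and hence has variance $O(t)$. His proof establishes concentration for hitting times and then inverts it. We give a shorter proof that works at a fixed time. The soft maximum of Penrose's dual process has uniformly bounded drift, and monotonicity turns this drift bound directly into concentration.
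\end{abstract}

\section{Introduction}

Ballistic deposition describes a surface built from falling particles that stick at first contact \cite{vold,family}. In the lattice model, the sites of $\Z^d$ carry independent rate-one Poisson clocks, and the height function starts from $f(0,\cdot)\equiv0$. A ring at site $x$ at time $t$ sets
\begin{equation}
\label{eq:update}
f(t,x)=\max\Big\{f(t^-,x)+1,\ \max_{y\sim x}f(t^-,y)\Big\},
\end{equation}
where $y\sim x$ means that $y$ is one of the $2d$ nearest neighbors of $x$.

The law of large numbers for this model is due to Sepp\"al\"ainen \cite{seppalainen}. Penrose \cite{penrose} showed that $f(t,0)$ is distributed as the maximum of a dual surface grown from one site, and used this to prove a logarithmic lower bound on the variance when $d=1$.

Concentration has also been studied for related models. On a fixed finite graph, and with a slightly different sticking rule, the maximal height satisfies a concentration inequality of Fleurke, Formentin and K\"ulske \cite{fleurke} and a central limit theorem of Braun \cite{braun}. For a discrete-time variant with Gaussian noise, Chatterjee \cite{chatterjee} obtained variance $O(t/\log t)$.

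For the rule \eqref{eq:update} in $d=1$, KPZ theory \cite{kpz} predicts a variance of order $t^{2/3}$. Penrose \cite{penrose} gave heuristic reasons to expect $O(t)$ in every dimension, and Sudijono \cite{sudijono} recently proved this in the following stronger form. The purpose of this note is to simplify the proof.

\begin{theorem}[Sudijono]
\label{thm:main}
Let $d\ge1$. There exist $c_d,C_d\in(0,\infty)$ such that, for all $t\ge1$ and $r\ge0$,
\begin{equation}
\label{eq:tail}
\Prob\big(|f(t,0)-\E f(t,0)|\ge r\big)\le C_d\exp\Big\{-c_d\frac{r^2}{t+r}\Big\}
\end{equation}
and
\begin{equation}
\label{eq:variance}
\Var f(t,0)\le C_d\,t.
\end{equation}
\end{theorem}

The proof in \cite{sudijono} studies the time $T_n$ at which the dual surface $\eta_t$ first reaches height $n$. It relies on an observation of Aldous \cite{aldous}: for a monotone chain, the possible jumps of the expected remaining time all have the same sign, and their sizes, weighted by rate, sum to one. This controls the sum of their squares and gives concentration of $T_n$. To return from times to heights, one then estimates the support of the surface at the random time $T_n$, bounds $\E T_{n+k}-\E T_n$ from below by coupling with a faster process, and inverts each of the two tails.

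We keep the dual process and the use of monotonicity, but dispense with hitting times, and so with all three of those steps. Aldous's observation has a counterpart at a fixed time: \emph{an increasing function of $\eta_t$ with drift at most $K$ has fluctuations of order at most $K\sqrt t$.} This cannot be used for the maximum of $\eta_t$, whose drift is the number of maximizers and has no uniform bound. We use it instead for the soft maximum
\begin{equation}
\label{eq:softmax}
F(\eta)=\log\sum_{x\in\Z^d}e^{\eta(x)}.
\end{equation}
A ring at $x$ adds at most $(2d+2)e^{\eta(x)}$ to the sum, so the drift of $F$ is at most $2d+2$, whatever the shape of the surface. Moreover, $F$ exceeds the maximum by at most the logarithm of the size of the support, an error of order $\log t$.

The new step is this combination of the soft maximum with a fixed-time form of the Aldous--Sudijono argument. Exponential potentials are familiar in other settings, such as load balancing \cite{ptw}. The passage from bounds on the increments of a semigroup to exponential moments is also standard; see \cite{joulin,bbl}. The duality in Section \ref{sec:prelim} and the path count in Section \ref{sec:support} go back to Penrose \cite{penrose}, and both are used in \cite{sudijono}. We include proofs of all of these ingredients.

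\section{Preliminaries}
\label{sec:prelim}

Fix a finite box $\Lambda\subset\Z^d$ containing the origin, and switch off the clocks outside $\Lambda$. Heights are still defined on all of $\Z^d$, and we write $f^\Lambda$ for the resulting deposition process. None of our bounds will depend on $\Lambda$.

Let $V_x$ be the map that performs the update \eqref{eq:update} at $x$ on a height function $h:\Z^d\to\Z$. Let $\Omega$ be the countable set of profiles $\eta:\Z^d\to\Z_{\ge0}\cup\{-\infty\}$ whose \emph{support} $\{x:\eta(x)>-\infty\}$ is finite and nonempty. As in \cite{sudijono}, define $U_x:\Omega\to\Omega$ by
\[
(U_x\eta)(y)=
\begin{cases}
\eta(x)+1, & y=x,\\
\max\{\eta(y),\eta(x)\}, & y\sim x,\\
\eta(y), & \text{otherwise}.
\end{cases}
\]
In the pointwise order, these maps satisfy
\begin{equation}
\label{eq:monotone}
U_x\eta\ge\eta,\qquad\text{and}\qquad \eta\ge\eta'\ \Longrightarrow\ U_x\eta\ge U_x\eta'.
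\end{equation}
The maps $V_x$ have the same two properties.

The \emph{dual process} $\eta_t$ starts from the profile $\eta_0$ equal to $0$ at the origin and $-\infty$ elsewhere, and applies $U_x$ whenever the clock at $x\in\Lambda$ rings. Write $H_t=\max_x\eta_t(x)$ for its maximum and $S_t$ for its support. Penrose's duality \cite{penrose} comes down to the fact that $U_x$ is the transpose of $V_x$ in the $(\max,+)$ algebra.

\begin{lemma}[Duality]
\label{lem:duality}
For each $t\ge0$, the variables $f^\Lambda(t,0)$ and $H_t$ have the same law.
\end{lemma}
\begin{proof}
Put $\langle\eta,h\rangle=\max_z\{\eta(z)+h(z)\}$. Then $\langle\eta,V_xh\rangle=\langle U_x\eta,h\rangle$, because both sides equal
\[
\max\Big\{\langle\eta,h\rangle,\ \ \eta(x)+h(x)+1,\ \ \eta(x)+\max_{y\sim x}h(y)\Big\}.
\]
Let $x_1,\dots,x_N$ be the sites of the successive rings in $\Lambda$ up to time $t$, and let $\mathbf 0$ be the flat surface. Then
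\[
f^\Lambda(t,0)=\langle\eta_0,V_{x_N}\cdots V_{x_1}\mathbf 0\rangle=\langle U_{x_1}\cdots U_{x_N}\eta_0,\mathbf 0\rangle,
\qquad
H_t=\langle U_{x_N}\cdots U_{x_1}\eta_0,\mathbf 0\rangle.
\]
Given $N$, the $x_i$ are i.i.d., so reversing their order preserves their joint law.
\end{proof}

\section{The Support of the Dual Process}
\label{sec:support}

The support grows by a simple rule: when one of its sites rings, the neighbors of that site join it. The only geometric estimate we need is the following.

\begin{lemma}[Support bound]
\label{lem:support}
For $t\ge1$, we have $\E|S_t|\le e^{2de}(1+2t)^d$.
\end{lemma}
\begin{proof}
Suppose that $S_t$ contains a site at $\ell^1$ distance $k\ge1$ from the origin. Tracing back how this site joined, we find distinct sites $0=y_1\sim y_2\sim\dots\sim y_k$ that ring at times $s_1<\dots<s_k\le t$. There are at most $(2d)^k$ choices of sites. For each choice, the expected number of such tuples of times is $t^k/k!$. Hence
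\begin{equation}
\label{eq:speed}
\Prob(S_t\text{ reaches distance }k)\le\frac{(2dt)^k}{k!}\le e^{2det-k}.
\end{equation}
Since $p\le p^{1/t}$ for $p\in[0,1]$, it follows that $\Prob(x\in S_t)\le e^{2de-\|x\|_1/t}$ for every $x$. Now sum over $x$, using $\sum_{j\in\Z}e^{-|j|/t}\le1+2t$ in each coordinate.
\end{proof}

The same count gives the usual construction of the process on $\Z^d$. If we evaluate $f(t,0)$ by unwinding \eqref{eq:update} backwards from time $t$, the set of sites consulted grows by the rule above, with time reversed. The probability that it reaches distance $k$ obeys the bound \eqref{eq:speed}, so it is almost surely finite. Thus $f^\Lambda(t,0)=f(t,0)$ for all large $\Lambda$. Additional rings can only raise the surface, so almost surely
\begin{equation}
\label{eq:limit}
f^\Lambda(t,0)\uparrow f(t,0)\qquad\text{as }\Lambda\uparrow\Z^d.
\end{equation}

\section{Soft-Maximum Estimates}

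Set $K=2d+2$. The dual process has generator
\[
\cL G(\eta)=\sum_{x\in\Lambda}\big\{G(U_x\eta)-G(\eta)\big\}.
\]
The soft maximum $F$ from \eqref{eq:softmax} is nonnegative on $\Omega$ and vanishes at $\eta_0$. It is also \emph{increasing}, meaning that $F(\eta)\ge F(\eta')$ whenever $\eta\ge\eta'$.

\begin{lemma}[Bounded drift]
\label{lem:drift}
For every $\eta\in\Omega$, we have $\cL F(\eta)\le K$.
\end{lemma}
\begin{proof}
Let $Z=\sum_ze^{\eta(z)}$. Applying $U_x$ raises the term at $x$ by $(e-1)e^{\eta(x)}$, and each of the $2d$ neighboring terms by at most $e^{\eta(x)}$. Therefore
\[
\cL F(\eta)\le\sum_{x\in\Lambda}\log\Big(1+\frac{Ke^{\eta(x)}}{Z}\Big)\le\sum_{x\in\Lambda}\frac{Ke^{\eta(x)}}{Z}\le K.\qedhere
\]
\end{proof}

Next comes the fixed-time form of Aldous's argument. Its main point is \eqref{eq:jumps}, which holds because the generator commutes with its semigroup.

\begin{proposition}[Concentration from bounded drift]
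\label{prop:concentration}
Let $G:\Omega\to[0,\infty)$ be increasing, with $\cL G\le K$. Then, for every $t\ge0$, we have $\E G(\eta_t)\le G(\eta_0)+Kt$ and
\begin{equation}
\label{eq:mgf}
\E e^{\lambda(G(\eta_t)-\E G(\eta_t))}\le e^{K^2\lambda^2t},\qquad|\lambda|\le1/K.
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $G$ is bounded. Indeed, $G\wedge n$ is increasing, and its increments under $U_x$ are no larger than those of $G$. Both conclusions pass from $G\wedge n$ to $G$, by monotone convergence and Fatou's lemma respectively.

As $\Lambda$ is finite, $\cL$ is a bounded operator on $\ell^\infty(\Omega)$. The transition semigroup is thus $P_s=e^{s\cL}$, and all derivatives below exist in norm. The bound on the mean follows from $\partial_sP_sG=P_s\cL G\le K$.

For $0\le s\le t$, let $g_s=P_{t-s}G$ and $\delta_{s,x}(\eta)=g_s(U_x\eta)-g_s(\eta)$. The function $g_s$ is an average of increasing functions $G\circ U_{x_m}\circ\dots\circ U_{x_1}$, so it is increasing. With \eqref{eq:monotone}, this gives
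\begin{equation}
\label{eq:jumps}
\delta_{s,x}\ge0,\qquad\sum_{x\in\Lambda}\delta_{s,x}=\cL P_{t-s}G=P_{t-s}\cL G\le K.
\end{equation}
In particular, $|\lambda\delta_{s,x}|\le1$ and $\sum_x\delta_{s,x}^2\le K^2$.

Now set $\psi(s)=(P_se^{\lambda g_s})(\eta_0)$. Using $\partial_sg_s=-\cL g_s$ and the inequality $e^u-1-u\le u^2$ for $|u|\le1$, we find
\begin{align*}
\psi'(s)&=P_s\big(\cL e^{\lambda g_s}-\lambda e^{\lambda g_s}\cL g_s\big)(\eta_0)\\
&=P_s\Big(e^{\lambda g_s}\sum_{x\in\Lambda}\big(e^{\lambda\delta_{s,x}}-1-\lambda\delta_{s,x}\big)\Big)(\eta_0)
\ \le\ K^2\lambda^2\psi(s).
\end{align*}
Hence $\psi(t)\le e^{K^2\lambda^2t}\psi(0)$. Since $\psi(t)=\E e^{\lambda G(\eta_t)}$ and $\psi(0)=e^{\lambda\E G(\eta_t)}$, this is \eqref{eq:mgf}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to replace the soft maximum by the maximum.

\begin{proof}[Proof of Theorem \ref{thm:main}]
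Fix $t\ge1$ and $0\le\lambda\le1/(2K)$, and write $H_t=F(\eta_t)-D$. By Lemma \ref{lem:drift}, Proposition \ref{prop:concentration} applies to $F$. Using it with the parameters $\pm2\lambda$ gives
\begin{equation}
\label{eq:F}
\E e^{2\lambda|F(\eta_t)-\E F(\eta_t)|}\le2e^{4K^2\lambda^2t}.
\end{equation}
The error $D$ satisfies $1\le e^D\le|S_t|$. By Lemma \ref{lem:support} and $\log(1+2t)\le2\sqrt t$, we have $\log\E e^D\le2de+2d\sqrt t\le4K\sqrt t$. Since $|D-\E D|\le D+\E D$ and $2\lambda\le1$, Jensen's inequality yields
\begin{equation}
\label{eq:D}
\E e^{2\lambda|D-\E D|}\le\big(\E e^D\big)^{4\lambda}\le e^{16K\lambda\sqrt t}\le e^{16+4K^2\lambda^2t}.
\end{equation}
Combining \eqref{eq:F} and \eqref{eq:D} through $e^{a+b}\le\frac12(e^{2a}+e^{2b})$, we obtain
\[
\E e^{\lambda|H_t-\E H_t|}\le e^{16+4K^2\lambda^2t}.
\]

By Lemma \ref{lem:duality}, the same bound holds for $f^\Lambda(t,0)$, and also $\E f^\Lambda(t,0)\le\E F(\eta_t)\le Kt$. Let $\Lambda\uparrow\Z^d$. By \eqref{eq:limit}, the means converge to $\E f(t,0)<\infty$, and Fatou's lemma gives
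\begin{equation}
\label{eq:final}
\E e^{\lambda|f(t,0)-\E f(t,0)|}\le e^{16+4K^2\lambda^2t},\qquad0\le\lambda\le\frac1{2K}.
\end{equation}
Markov's inequality with $\lambda=r/(8K^2(t+r))$ now shows that
\[
\Prob\big(|f(t,0)-\E f(t,0)|\ge r\big)\le e^{16}\exp\Big\{-\frac{r^2}{16K^2(t+r)}\Big\}.
\]
Taking $\lambda=1/(2K\sqrt t)$ in \eqref{eq:final} and using $u^2\le e^u$ for $u\ge0$ gives $\Var f(t,0)\le4e^{17}K^2t$. This proves \eqref{eq:tail} and \eqref{eq:variance}, with $c_d=1/(16K^2)$ and $C_d=4e^{17}K^2$.
\end{proof}

\end{document}
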